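\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{On the Strong Solvability of Multiple Random Time Changes of L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove existence and path-by-path uniqueness for Kurtz's time-change equations with any finite number of clocks and positive rates. Locally Lipschitz coefficients suffice for Brownian motions and other symmetric L\'evy processes, and locally $C^{1,1}$ coefficients suffice for arbitrary L\'evy processes. No ellipticity is required. In particular, the time-change representation of a diffusion with such coefficients is a function of the driving Brownian paths. The proof rests on an $L^2$-estimate for a degenerate linear integro-differential system that governs the derivative of the clocks. We also show that smooth rates which are allowed to vanish may admit no strong solution.
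\end{abstract}

\tableofcontents

\section{Introduction}

Let $Y_1,\ldots,Y_m$ be independent $\R^d$-valued L\'evy processes on a complete probability space $(\Omega,\mathcal F,\bP)$. For non-negative rates $\beta=(\beta_1,\ldots,\beta_m)$ and a drift $F$, we study the time-change equation
\begin{equation}\label{eq:main}
X_t=x+\sum_{k=1}^mY_k(\tau_k(t))+\int_0^tF(X_s)\,ds,\qquad \tau_k(t)=\int_0^t\beta_k(X_s)\,ds .
\end{equation}
It contains no stochastic integral, so it is meaningful for each $\omega$ separately. When $F=0$, it amounts to the ordinary differential equation
\begin{equation}\label{eq:odeintro}
\dot\tau=\beta\big(x+Y_1(\tau_1)+\cdots+Y_m(\tau_m)\big)
\end{equation}
for the vector of clocks. If the $Y_k$ are Brownian motions, then in general the right-hand side is H\"older continuous in $\tau$ only with exponents below $1/2$, however smooth $\beta$ may be.

By the results of T.G. Kurtz in \cite{Ku80} (see also Chapter 6 of \cite{EK86}), solutions of the corresponding martingale problem can be represented in the form \eqref{eq:main} on a suitable probability space. Whether $X$ is determined by the paths $Y_1,\ldots,Y_m$ is a question that goes back to these works. Kurtz returned to it in \cite{Ku14}, where strong solvability is related to pathwise uniqueness. To our knowledge, the question has remained open for three or more Brownian clocks, even for smooth rates bounded away from zero. In this paper, we answer it affirmatively for positive, locally Lipschitz rates, and we treat all L\'evy processes when the coefficients are locally $C^{1,1}$ (Theorem \ref{thm:main}). We prove more than pathwise uniqueness: outside a single null set, \eqref{eq:main} has exactly one maximal solution for every $x$, and competing solutions need not be adapted. For smooth non-negative rates, the answer is negative (Theorem \ref{thm:counter}).

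Time changes with one clock were studied by V.A. Volkonskii in \cite{Vo58}; for L\'evy-type processes, see P. Kr\"uhner and A. Schnurr \cite{KS18} and F. K\"uhn \cite{Ku17}. Several clocks were used by L.L. Helms in \cite{He74}. For Poisson processes and $F=0$, the equation is solved one jump at a time, and equations such as \eqref{eq:odeintro} with paths of finite variation belong to the theory of A. Bressan \cite{Br88}. An argument of Kurtz, given in his lectures on the subject, treats two Brownian clocks by means of the order structure of the plane. Monotonicity is also behind the constructions of affine processes by M.E. Caballero, J.L. P\'erez Garmendia, and G. Uribe Bravo \cite{CPU17} and by N. Gabrielli and J. Teichmann \cite{GT14}. Uniqueness in law for the associated generators was investigated by V.N. Kolokoltsov in \cite{Ko04}.

The best-known special case of \eqref{eq:main} is
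\begin{equation}\label{eq:diffusion}
X_t=x+\sum_{k=1}^m\zeta_kW_k\left(\int_0^t\beta_k(X_s)\,ds\right)+\int_0^tF(X_s)\,ds,
\end{equation}
where the $W_k$ are independent real Brownian motions and $\zeta_k\in\R^d$. This equation is the diffusion approximation of density dependent Markov chains and chemical reaction networks introduced in \cite{Ku78}. Our theorem applies to it, with arbitrary vectors $\zeta_k$, for as long as all the rates remain positive.

The method comes from the paper \cite{LM15} of J.-M. Leahy and R. Mikulevi\v{c}ius on degenerate stochastic integro-differential equations. They observe that differentiating such an equation produces a system of the same kind, in which each jump carries a matrix factor $I+\rho$ with $\rho$ square integrable against the jump measure. They then bound such systems in $L^2$ without ellipticity. The identity $2a(b-a)=b^2-a^2-(b-a)^2$ yields a jump term of favourable sign, which absorbs the terms that are linear in the increments, and a change of variables disposes of the rest. We show that the same structure is present in \eqref{eq:odeintro}. When the $Y_k$ are replaced by compound Poisson processes, the derivative of the clocks with respect to their initial values is multiplied by a matrix $I+\rho$ at every jump. Its moments solve a degenerate system to which the argument of \cite{LM15} can be adapted, with constants independent of the approximation. The Sobolev embedding then gives a H\"older continuous flow.

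Two further ideas are borrowed. Linear systems for the moments of derivatives were used by L. Beck, F. Flandoli, M. Gubinelli, and M. Maurelli \cite{BFGM19} for stochastic transport equations. The passage from a H\"older flow to path-by-path uniqueness follows A.V. Shaposhnikov's proof \cite{Sh16} of the theorem of A.M. Davie \cite{Da07}.

Section \ref{sec:positive} contains the existence and uniqueness theorem, and Section \ref{sec:vanishing} contains the counterexample. Two auxiliary lemmas are proved in the Appendix.

\section{Time-change equations with positive rates}\label{sec:positive}

\subsection{Basic notation and definitions}

Let $\R_+=[0,\infty)$ and $\T^d=\R^d/\mathbf Z^d$. Inequalities between vectors are understood coordinatewise, and $e_1,e_2,\ldots$ are the standard basis vectors. All L\'evy processes are c\`adl\`ag and start at zero. We denote the L\'evy measure of $Y_k$ by $\nu_k$ and call $Y_k$ symmetric if $-Y_k$ has the same law. For $r\in\R^m_+$, we set $Y(r)=\sum_kY_k(r_k)$, and we use the same notation for other $m$-tuples of paths.

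For a function $g$ on $\R^d$, let $\delta_zg(x)=g(x+z)-g(x)$. For $\theta\in[0,1]$, let $|g|_{1+\theta}$ be the sum of the supremum norm of $g$, its Lipschitz constant, and, if $\theta>0$, the $\theta$-H\"older seminorm of $\nabla g$. We write $g\in C^{1+\theta}_{loc}(D)$ if $|\chi g|_{1+\theta}<\infty$ for all $\chi\in C_c^\infty(D)$. Thus $\theta=0$ means locally Lipschitz and $\theta=1$ means locally $C^{1,1}$. The letter $N$ stands for constants that may change from line to line and never depend on the approximation index $n$.

For c\`adl\`ag paths $y^n$ and $y$ on $\R_+$, we write $y^n\rightsquigarrow y$ if the $y^n$ are uniformly bounded on bounded intervals and $y^n(r_n)\to y(r)$ whenever $r_n\to r$ and $y$ is continuous at $r$. This is implied by convergence in the Skorokhod topology.

Let $D\subseteq\R^d$ be an open set on which $\beta$ and $F$ are defined and continuous.

\begin{definition}
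Fix $\omega\in\Omega$ and $x\in D$. A \emph{solution} on $[0,T)$, $0<T\le\infty$, is a c\`adl\`ag function $X:[0,T)\to D$, with left limits in $D$, that satisfies \eqref{eq:main}. We call $\tau=(\tau_1,\ldots,\tau_m)$ its \emph{clock}. A solution is \emph{maximal} if it cannot be extended to a longer interval, and \emph{global} if $T=\infty$.
\end{definition}

For $r\in\R^m_+$, let $\mathcal F_r$ be the intersection over $\varepsilon>0$ of the completed sigma-algebras generated by $Y_k(s)$, $s\le r_k+\varepsilon$, $1\le k\le m$.

\begin{definition}
A process $X$ is a \emph{strong solution} if almost all of its paths are global solutions and $\{\tau(t)\le r\}\in\mathcal F_r$ for all $t\ge0$ and $r\in\R^m_+$.
\end{definition}

\subsection{Main results}

We make the following assumption for some $\theta\in[0,1]$.

\begin{assumption}[$\theta$]\label{asm:main}\
\begin{enumerate}
\item The functions $\beta$ and $F$ belong to $C^{1+\theta}_{loc}(D)$, and $\beta_k>0$ on $D$ for all $k$.
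\item For each $k$, at least one of the following holds:
\begin{enumerate}
\item[(a)] $Y_k$ is symmetric;
\item[(b)] $\theta=1$;
\item[(c)] $Y_k$ has no Gaussian part and $\int_{|z|\le1}|z|^{1+\theta}\nu_k(dz)<\infty$.
\end{enumerate}
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumption \ref{asm:main}$(\theta)$ hold. Then there is an event $\Omega_0$ of probability one with the following properties.
\begin{enumerate}
\item For every $\omega\in\Omega_0$ and every $x\in D$, equation \eqref{eq:main} has exactly one maximal solution $X$, and every solution is a restriction of $X$.
\item Suppose that $D=\R^d$ and that $\beta$ and $F$ are bounded. Then $X$ is global, and for each $x$ it is a strong solution. Moreover, let $\omega\in\Omega_0$, $x_n\to x$, and $y^n_k\rightsquigarrow Y_k(\omega)$ for all $k$, and let $X^n$ be any global solutions of \eqref{eq:main} with $(x_n,y^n)$ in place of $(x,Y)$. Then their clocks converge locally uniformly to $\tau$, and $X^n_t\to X_t$ for all but countably many $t$.
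\end{enumerate}
\end{theorem}

\begin{remark}
Equation \eqref{eq:diffusion} is covered with $\theta=0$, so locally Lipschitz coefficients are enough. A driver that is a sum of independent processes of types (a) and (c) is covered by giving the two summands the same rate. Since the solutions in (i) need not be adapted, every weak solution coincides with $X$, whatever compatibility condition is imposed on it.
\end{remark}

\begin{remark}
In this generality, Lipschitz continuity cannot be weakened to H\"older continuity. The choice $d=1$, $Y_1(r)=r$, $Y_2(r)=-r$, $\beta_1=1+|x|^\alpha$, $\beta_2=1$, $F=0$ gives $\dot X=|X|^\alpha$. We do not know whether Lipschitz rates suffice for non-symmetric drivers of infinite variation.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

We first treat a periodic equation without drift, to which the general case will be reduced.

\begin{assumption}[$\theta$]\label{asm:base}
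Assumption \ref{asm:main}$(\theta)$(ii) holds, the function $\beta$ is $\mathbf Z^d$-periodic on $\R^d$, and there is a constant $N_0\ge1$ such that $N_0^{-1}\le\beta_k\le N_0$ and $|\beta_k|_{1+\theta}\le N_0$ for all $k$.
\end{assumption}

We pass to a product probability space that also carries a random point $U$, uniformly distributed in $[0,1)^d$, and unit rate Poisson processes $\Pi_1,\ldots,\Pi_m$. These are independent of each other and of the $Y_k$. Consider
\begin{equation}\label{eq:ode}
\tau(t)=a+\int_0^t\beta\big(U+Y(\tau(s))\big)\,ds,\qquad a\in\R^m_+ .
\end{equation}
We regularize this equation by replacing $Y_k$ with
\[
Y^n_k(r)=Y_k\big(\Pi_k(nr)/n\big).
\]
The process $Y^n_k$ is compound Poisson. Its jump times have rate $n$, and its jumps are independent copies of $Y_k(1/n)$, where we count jumps of size zero as well. Its jump measure is
\[
\pi^n_k(dz)=n\,\bP\big(Y_k(1/n)\in dz\big).
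\]
By the law of large numbers, almost surely $Y^n_k\rightsquigarrow Y_k$.

The jump times of the $Y^n_k$ divide $\R^m_+$ into boxes, which we take to be closed on the left and open on the right. The vector field $r\mapsto\beta(U+Y^n(r))$ is constant on each box and has positive components. Hence the regularized equation has a unique solution $t\mapsto\phi^n_t(a)$, which is a polygonal line, and $\phi^n_{t+s}=\phi^n_t\circ\phi^n_s$.

We now introduce the system that will govern the moments of $\nabla\phi^n_t$. Fix an even integer $p\ge2$, let $H=(\R^m)^{\otimes p}$ with its Euclidean inner product, and denote the inner product and norm of $L^2(\T^d;H)$ by $(\cdot,\cdot)_0$ and $\|\cdot\|_0$. For $1\le j\le m$, define the $m\times m$ matrix $\rho_j$ and the linear map $R_j$ on $H$ by
\begin{equation}\label{eq:rho}
\rho_j(x,z)=\frac{\delta_z\beta(x)\,e_j^{\top}}{\beta_j(x)},\qquad R_j(x,z)=\big(I+\rho_j(x,z)^{\top}\big)^{\otimes p}.
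\end{equation}
For $V:\T^d\to H$, let $\mathcal A^nV=\sum_j\mathcal A^n_jV$, where
\[
\mathcal A_j^nV(x)=\beta_j(x)\int_{\R^d}\big(R_j(x,z)V(x+z)-V(x)\big)\,\pi^n_j(dz).
\]
For fixed $n$, this operator is bounded on $L^2(\T^d;H)$ and on the bounded Borel functions. The next lemma is our counterpart of the degenerate coercivity estimate in Section 3.2 of \cite{LM15}.

\begin{lemma}\label{lem:energy}
Let Assumption \ref{asm:base}$(\theta)$ hold. Then there is a constant $N$ such that for all $n$ and all $V\in L^2(\T^d;H)$,
\[
2(V,\mathcal A^nV)_0\le N\|V\|_0^2 .
\]
\end{lemma}

\begin{proof}
Fix $j$. All double integrals below are taken over $\T^d\times\R^d$ with respect to $dx\,\pi^n_j(dz)$. Set
\[
\mathcal D=\iint|\delta_zV|^2,\qquad P=\beta_j(R_j-I).
\]
Since $|\delta_z\beta|\le N(1\wedge|z|)$, expanding the tensor power in \eqref{eq:rho} gives
\begin{equation}\label{eq:P}
P=\sum_{k=1}^m(\delta_z\beta_k)M_k+P',\qquad |P|\le N(1\wedge|z|),\qquad |P'|\le N(1\wedge|z|^2),
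\end{equation}
where
\[
M_k=\sum_{l=1}^pI^{\otimes(l-1)}\otimes e_je_k^{\top}\otimes I^{\otimes(p-l)}.
\]
Note that $M_k$ is constant, because the factor $\beta_j$ cancels the denominator of $\rho_j$. We have
\[
\beta_j\big(R_jV(x+z)-V(x)\big)=\beta_j\delta_zV+P\,\delta_zV+PV
\]
and $2V\cdot\delta_zV=\delta_z|V|^2-|\delta_zV|^2$. Therefore $2(V,\mathcal A^n_jV)_0=A_1+A_2+A_3+A_4$, where
\begin{align*}
A_1&=-\iint\beta_j|\delta_zV|^2, & A_2&=2\iint\big(V\cdot P\,\delta_zV+V\cdot P'V\big),\\
A_3&=\iint\beta_j\,\delta_z|V|^2, & A_4&=2\sum_{k=1}^m\iint(\delta_z\beta_k)\,V\cdot M_kV .
\end{align*}
Clearly $A_1\le-N_0^{-1}\mathcal D$. By \eqref{eq:P}, the Cauchy--Schwarz inequality, and Lemma \ref{lem:levy}(i),
\[
A_2\le N\|V\|_0\mathcal D^{1/2}+N\|V\|_0^2 .
\]
Translating the variable $x$, we find that $A_3=\iint(\delta_{-z}\beta_j)|V|^2$. Thus $A_3$ and $A_4$ are finite sums of terms
\[
B_\pm=\iint(\delta_{\pm z}g)\,Q,
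\]
where $g$ is a component of $\beta$ and $Q=V\cdot MV$ for a constant matrix $M$.

If $Y_j$ satisfies (b) or (c), then Lemma \ref{lem:levy}(ii) gives $|B_\pm|\le N\|V\|_0^2$. If $Y_j$ is symmetric, then so is $\pi^n_j$, and $B_+=B_-$. The change of variables $x\mapsto x+z$ shows that $B_-=-\iint\delta_zg(x)\,Q(x+z)$. Hence
\[
B_\pm=\tfrac12(B_++B_-)=-\frac12\iint(\delta_zg)(\delta_zQ).
\]
Since $|\delta_zQ|\le N|\delta_zV|\,(|V(x)|+|V(x+z)|)$ and $|\delta_zg|\le N(1\wedge|z|)$, Lemma \ref{lem:levy}(i) yields $|B_\pm|\le N\|V\|_0\mathcal D^{1/2}$. In all cases,
\[
2(V,\mathcal A^n_jV)_0\le-N_0^{-1}\mathcal D+N\|V\|_0\mathcal D^{1/2}+N\|V\|_0^2 .
\]
We conclude by applying Young's inequality and summing over $j$.
\end{proof}

\begin{lemma}\label{lem:moments}
Let Assumption \ref{asm:base}$(\theta)$ hold. Then almost surely the map $(t,a)\mapsto\phi^n_t(a)$ is Lipschitz on bounded subsets of $\R_+\times\R_+^m$. For each $t>0$ and $a\in(0,\infty)^m$, it is almost surely differentiable at $(t,a)$, and there is a constant $N$, independent of $n$, $t$, and $a$, such that
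\[
\E\big[|\nabla_a\phi^n_t(a)|^p\big]\le Ne^{Nt}.
\]
\end{lemma}

\begin{proof}
The map is continuous by Lemma \ref{lem:compact} and the uniqueness of the polygonal solution. When $(t,a)$ ranges over a bounded set, there are only finitely many possibilities for the sequence of boxes visited up to time $t$. Once this sequence is given, the entrance times are affine functions of $a$, and $\phi^n_t(a)$ is an affine function of $(t,a)$. A continuous function on a convex set that agrees at each point with one of finitely many affine maps is Lipschitz. This proves the first assertion.

Now fix $t$ and $a$, and let $Z_s=U+Y^n(\phi^n_s(a))$, regarded as a point of $\T^d$. By the lack of memory of the Poisson processes, $Z$ is a Markov jump process. In state $x$, the $j$-th clock reaches its next jump time at rate $n\beta_j(x)$, and then $Z$ jumps by an independent copy of $Y_j(1/n)$. The initial state $Z_0$ is uniformly distributed on $\T^d$. Almost surely, no two clocks reach jump times simultaneously, and none is at a jump time when $s=0$ or $s=t$. On this event, the sequence of boxes is the same for all points near $(t,a)$, so $\phi^n$ is affine there.

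Let $v\in\R^m$ be a unit vector and $J_s=\nabla_a\phi^n_s(a)v$, taken right-continuous in $s$. The process $J$ is constant between jumps. Suppose that the $j$-th clock causes a jump of $Z$ from $x$ to $x+z$. A trajectory displaced by $\varepsilon J$ reaches the same face of the box earlier by the signed amount $\varepsilon J^j/\beta_j(x)$, where $J^j$ is the $j$-th coordinate of $J$. During this time the two velocities differ by $\delta_z\beta(x)$. Hence $J$ is replaced by $(I+\rho_j(x,z))J$. It follows that $(Z,J)$ is a Markov jump process with generator
\[
\mathcal GG(x,J)=\sum_{j=1}^m\beta_j(x)\int_{\R^d}\Big(G\big(x+z,(I+\rho_j(x,z))J\big)-G(x,J)\Big)\pi^n_j(dz).
\]
For fixed $n$, the jump rates and the matrices $\rho_j$ are bounded, so $\sup_{s\le t}|J_s|$ has moments of all orders.

For a bounded Borel function $V:\T^d\to H$, put $G_V(x,J)=V(x)\cdot J^{\otimes p}$. By \eqref{eq:rho}, we have $\mathcal GG_V=G_{\mathcal A^nV}$. Let $V_0$ be the constant tensor $(\sum_ke_k\otimes e_k)^{\otimes p/2}$, so that $G_{V_0}=|J|^p$, and let $V_s=e^{s\mathcal A^n}V_0$. Then $G_{V_{t-s}}(Z_s,J_s)$, $s\le t$, is a martingale, and hence
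\[
\E\big[|J_t|^p\big]=\int_{\T^d}V_t(x)\cdot v^{\otimes p}\,dx\le\|V_t\|_0 .
\]
By Lemma \ref{lem:energy} and Gronwall's inequality, $\|V_t\|_0\le e^{Nt}\|V_0\|_0$. It remains to take $v=e_1,\ldots,e_m$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let Assumption \ref{asm:base}$(\theta)$ hold. Then almost surely, for every $a\in\R^m_+$ and every $T>0$, equation \eqref{eq:ode} has exactly one solution on $[0,T]$.
\end{lemma}

\begin{proof}
Take $p=4m+6$, so that $\alpha:=1-(m+1)/p>3/4$. For $R\in\mathbf N$, let $[\phi^n]_R$ be the $\alpha$-H\"older seminorm of $(t,a)\mapsto\phi^n_t(a)$ on $[0,R]^{1+m}$. The derivative in $t$ is bounded by a constant. Thus Lemma \ref{lem:moments}, Fubini's theorem, and Morrey's inequality give $\sup_n\E\,[\phi^n]_R^p<\infty$. Choose $c_R>0$ so small that $S_n=\sum_Rc_R[\phi^n]_R^p$ is bounded in $L^1$. By Fatou's lemma, $\liminf_nS_n<\infty$ almost surely.

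Almost surely, we also have $Y^n_k\rightsquigarrow Y_k$, and each $Y_k$ has finite $3$-variation on bounded intervals. The latter follows from the L\'evy--It\^o decomposition and L\'epingle's theorem \cite{Le76} that c\`adl\`ag martingales have locally finite $q$-variation for every $q>2$. Fix a sample point with these three properties. The rest of the proof is deterministic.

By the Arzel\`a--Ascoli theorem, a subsequence of $\phi^n$ converges locally uniformly to a map $\phi$ that is $\alpha$-H\"older continuous on bounded sets. The limit satisfies $\phi_{t+s}=\phi_t\circ\phi_s$. By Lemma \ref{lem:compact}, $t\mapsto\phi_t(a)$ solves \eqref{eq:ode} for every $a$. This proves existence.

Let $\tau$ be any solution on $[0,T]$. For $L\in\mathbf N$, set $h=T/L$ and $t_i=ih$. From here on, constants may depend on the sample point, $a$, and $T$, but not on $L$. Let $o_{k,i}$ be the oscillation of $Y_k$ on the interval
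\[
I_{k,i}=[\tau_k(t_i),\tau_k(t_i)+N_0h].
\]
For $0\le s\le h$, both $\tau(t_i+s)$ and $\phi_s(\tau(t_i))$ lie in $\prod_kI_{k,i}$. Since $\beta$ is Lipschitz,
\begin{equation}\label{eq:onestep}
|\tau(t_{i+1})-\phi_h(\tau(t_i))|\le Nh\sum_{k=1}^mo_{k,i}.
\end{equation}
We have $\tau_k(t_{i+1})-\tau_k(t_i)\ge h/N_0$. For fixed $k$, the intervals $I_{k,i}$ can therefore be sorted into at most $N_0^2+2$ families of pairwise disjoint intervals, all contained in $[0,a_k+N_0T]$. The finiteness of the $3$-variation gives $\sum_io_{k,i}^3\le N$. By the flow property,
\[
\tau(T)-\phi_T(a)=\sum_{i=0}^{L-1}\Big(\phi_{T-t_{i+1}}\big(\tau(t_{i+1})\big)-\phi_{T-t_{i+1}}\big(\phi_h(\tau(t_i))\big)\Big).
\]
Using the H\"older continuity of $\phi$, estimate \eqref{eq:onestep}, and H\"older's inequality, we obtain
\[
|\tau(T)-\phi_T(a)|\le Nh^\alpha\sum_{k=1}^m\sum_{i=0}^{L-1}o_{k,i}^\alpha\le Nh^\alpha L^{1-\alpha/3}\le NL^{1-4\alpha/3}.
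\]
Since $\alpha>3/4$, letting $L\to\infty$ gives $\tau(T)=\phi_T(a)$. The same argument applies at every earlier time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Consider the countable family of open balls $B$ with rational centre and rational radius less than $1/4$ whose closed concentric double lies in $D$. These balls cover $D$. For each $B$, choose a smooth function $0\le\chi\le1$ that equals one on $B$ and has compact support in the open double of $B$. Let $\tilde\beta_k$ and $\tilde F$ be the $\mathbf Z^d$-periodic extensions of $\chi\beta_k+1-\chi$ and $\chi F$ from a unit cube containing this double, and let $K=1+\sup|\tilde F|$.

We add $2d$ deterministic drivers $r\mapsto re_i$ and $r\mapsto-re_i$, $1\le i\le d$, and give them the rates $K+\tilde F_i$ and $K$, respectively. The new drivers satisfy (c). Together with the $Y_k$ and the rates $\tilde\beta_k$, they form a system with $m+2d$ clocks that satisfies Assumption \ref{asm:base}$(\theta)$. Write its initial clock values as $(a,a^+,a^-)\in\R^m_+\times\R^d_+\times\R^d_+$. The solutions of \eqref{eq:ode} for this system correspond one-to-one to the solutions of
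\begin{equation}\label{eq:local}
X_t=\bar x+Y(\tau(t))+\int_0^t\tilde F(X_s)\,ds,\qquad\tau(t)=a+\int_0^t\tilde\beta(X_s)\,ds,
\end{equation}
where $\bar x=U+a^+-a^-$. Every $\bar x\in\R^d$ is of this form. By Lemma \ref{lem:unique}, almost surely on the product space, \eqref{eq:local} is uniquely solvable on every bounded interval, for all $B$, $\bar x$, and $a$. This statement involves neither $U$ nor the Poisson processes. By Fubini's theorem, it holds for all $\omega$ in an event $\Omega_0\subseteq\Omega$ of probability one.

Fix $\omega\in\Omega_0$ and $x\in D$, and choose $B$ containing $x$. The solution of \eqref{eq:local} with $\bar x=x$ and $a=0$ is right-continuous. It therefore stays in $B$, and solves \eqref{eq:main}, for a positive time.

Next, let $X$ and $X'$ be solutions of \eqref{eq:main} on $[0,T)$, and let $t_0$ be the largest time such that they agree on $[0,t_0)$. Suppose that $t_0<T$. Their clocks and drift integrals agree at $t_0$, so $X_{t_0}=X'_{t_0}$. Choose $B$ containing this point. For small $t\ge0$, both $X_{t_0+t}$ and $X'_{t_0+t}$ lie in $B$ and solve \eqref{eq:local} with $a=\tau(t_0)$ and $\bar x=x+\int_0^{t_0}F(X_s)\,ds$. Hence they agree for small $t$, which contradicts the choice of $t_0$. Thus all solutions are consistent, and their union is the unique maximal solution.

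(ii) Let $\omega\in\Omega_0$, and let $X^n$ be as in the statement. By Lemma \ref{lem:compact}, every subsequence has a further subsequence along which the clocks and the drift integrals converge locally uniformly to those of a global solution. By (i), this solution is $X$. So $X$ is global, provided that such a sequence $X^n$ exists, and the whole sequence of clocks and drift integrals converges. It follows that $X^n_t\to X_t$ whenever each $Y_k$ is continuous at $\tau_k(t)$. This excludes only countably many $t$, since the clocks are strictly increasing.

To produce such a sequence, take $x_n=x$ and $y^n_k(r)=Y_k(\lfloor nr\rfloor/n)$. The equation is then solved by following $\dot X=F(X)$ between the times at which some clock reaches a multiple of $1/n$. As $\beta$ is bounded, these times do not accumulate. The resulting clock $\tau^n$ is measurable, and the event $\{\tau^n(t)\le r\}$ depends only on the restrictions of the $Y_k$ to $[0,r_k]$. For every $l_0\in\mathbf N$, we have, up to a null set,
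\[
\{\tau(t)\le r\}=\bigcap_{l\ge l_0}\liminf_{n\to\infty}\big\{\tau^n_k(t)\le r_k+1/l\ \text{ for all }k\big\}.
\]
This event therefore belongs to $\mathcal F_r$, and $X$ is a strong solution.
\end{proof}

\section{On time-change equations with vanishing rates}\label{sec:vanishing}

\subsection{Statement of main result}

Suppose that a Brownian clock stops with an error $\varepsilon$. The resulting error in space, of order $\sqrt\varepsilon$, then persists and is passed on to the other clocks. Repeating this mechanism infinitely often destroys strong solvability, so smoothness of the rates is no substitute for positivity in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:counter}
Let $d=3$, $m=2$, $\zeta_1=e_1$, $\zeta_2=e_2$, $F=e_3$, and $x=0$. There are non-negative functions $\beta_1,\beta_2\in C^\infty(\R^3)$, bounded together with all their derivatives, for which \eqref{eq:diffusion} has no strong solution.
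\end{theorem}

\begin{remark}
A non-negative function with bounded second derivatives has a Lipschitz square root. Hence the It\^o equation $dX=\sum_k\zeta_k\sqrt{\beta_k(X)}\,dW_k+F\,dt$ with the same coefficients does have a unique strong solution.
\end{remark}

\subsection{Proof of Theorem \ref{thm:counter}}

Let $g(u)=3/2+\pi^{-1}\arctan u$, so that $1<g<2$ and $g'\ge1/(2\pi)$ on $[-1,1]$. For $n\ge1$, set $\lambda_n=e^{-n^2}$, and let $j(n)\in\{1,2\}$ have the parity of $n$. Choose a non-negative $\chi\in C_c^\infty((0,1))$ with integral one, and put $\chi_n(t)=2^{n+1}\chi(2^{n+1}t-1)$. This function has integral one and is supported in $(2^{-n-1},2^{-n})$. Define
\[
\beta_k(x)=g(x_{3-k})\sum_{n:\,j(n)=k}\lambda_n\chi_n(x_3),\qquad k=1,2 .
\]
The terms have disjoint supports, and all derivatives of $\lambda_n\chi_n$ tend to zero uniformly. Thus the $\beta_k$ are smooth with bounded derivatives.

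Assume that there is a strong solution. Its third coordinate equals $t$. During the interval $[2^{-n-1},2^{-n}]$, only the clock $j(n)$ runs, and the coordinate $j(n+1)$ is frozen. Hence $s_n:=\tau_{j(n)}(2^{-n})$ satisfies
\begin{equation}\label{eq:rec}
s_n=s_{n+2}+\lambda_n\,g\big(W_{j(n+1)}(s_{n+1})\big),\qquad \lambda_n\le s_n\le2\sum_{l\ge0}\lambda_{n+2l}<3\lambda_n .
\end{equation}
Note that $3\lambda_{n+1}\le\lambda_n/2$. The coordinates of $\tau(2^{-n})$ are $s_n$ and $s_{n+1}$. Since the solution is strong, the bounds in \eqref{eq:rec} show that $s_n$ is measurable with respect to the path $W=(W_1,W_2)$ on $[0,3\lambda_n]$, up to null sets. Inserting this in the recursion, we find that $s_n=\Phi_n(W)$ almost surely, for a Borel functional $\Phi_n$ that depends only on the path on $[0,3\lambda_{n+1}]$.

Let $\tilde W$ be an independent copy of $W$. Fix $L\in\mathbf N$, put $\varepsilon=3\lambda_{L+1}$, and define
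\[
W'(r)=\tilde W(r\wedge\varepsilon)+W(r\vee\varepsilon)-W(\varepsilon).
\]
Both $W$ and $W'$ are Brownian motions with respect to the completed filtration $(\mathcal H_r)$ generated by $(W,\tilde W)$. The variables $s'_n=\Phi_n(W')$ satisfy \eqref{eq:rec} with $W'$ in place of $W$. We shall show that the events
\[
E_n=\{|s_n-s'_n|\ge\lambda_n^3\}
\]
have probability close to one for large $n\le L$, uniformly in $L$.

For any $c\in\R$, the set $\{u\in[-1,1]:|c+\lambda_ng(u)|<\lambda_n^3\}$ has length at most $4\pi\lambda_n^2$. Consequently, a Gaussian variable $\xi$ with variance at least $\lambda_{n+1}^3$ satisfies
\begin{equation}\label{eq:smallball}
\bP\big(|\xi|\le1,\ |c+\lambda_ng(\xi)|<\lambda_n^3\big)\le6\lambda_n^2\lambda_{n+1}^{-3/2}.
\end{equation}
By Kolmogorov's maximal inequality, the probability that $|W_{j(n+1)}|$ or $|W'_{j(n+1)}|$ exceeds one on $[0,3\lambda_{n+1}]$ is at most $6\lambda_{n+1}$. Set
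\[
\kappa_n=6\lambda_n^2\lambda_{n+1}^{-3/2}+6\lambda_{n+1},
\]
and observe that $\sum_n\kappa_n<\infty$.

First, condition on $\tilde W$ and on the path $W$ up to time $3\lambda_{L+2}$. This determines $s'_L$, $s_{L+1}$, and $s_{L+2}$. The variable $W_{j(L+1)}(s_{L+1})$ is conditionally Gaussian with variance $s_{L+1}-3\lambda_{L+2}\ge\lambda_{L+1}/2\ge\lambda_{L+1}^3$. By \eqref{eq:rec} and \eqref{eq:smallball}, $\bP(E_L^c)\le\kappa_L$.

Next, let $n<L$. The variables $s_{n+1},s'_{n+1},s_{n+2},s'_{n+2}$ are $\mathcal H_{3\lambda_{n+2}}$-measurable, and the first two exceed $3\lambda_{n+2}$. Hence $\sigma=s_{n+1}\wedge s'_{n+1}$ is a stopping time, and these four variables and the event $E_{n+1}$ are $\mathcal H_\sigma$-measurable. On $E_{n+1}\cap\{s_{n+1}>s'_{n+1}\}$, the variable $s'_n$ is determined by $\mathcal H_\sigma$. On the same event, $W_{j(n+1)}(s_{n+1})$ is conditionally Gaussian given $\mathcal H_\sigma$, with variance $s_{n+1}-s'_{n+1}\ge\lambda_{n+1}^3$. On $E_{n+1}\cap\{s_{n+1}<s'_{n+1}\}$, the same holds with $W$ and $W'$ interchanged. Applying \eqref{eq:rec} and \eqref{eq:smallball} again, we get $\bP(E_{n+1}\setminus E_n)\le\kappa_n$.

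Choose $n_0$ with $\sum_{n\ge n_0}\kappa_n\le1/2$. For every $L\ge n_0$, we have shown that
\begin{equation}\label{eq:sensitive}
\bP\big(|\Phi_{n_0}(W)-\Phi_{n_0}(W')|\ge\lambda_{n_0}^3\big)\ge1/2 .
\end{equation}
On the other hand, $W'$ has the law of $W$, and almost surely $W'\to W$ uniformly as $L\to\infty$. The functional $\Phi_{n_0}$ can be approximated in $L^1$ of the Wiener measure by bounded continuous functionals. It follows that $\Phi_{n_0}(W')\to\Phi_{n_0}(W)$ in probability, which contradicts \eqref{eq:sensitive}. \qed

\subsection{Appendix}

\begin{lemma}\label{lem:levy}
Let $Y$ be a L\'evy process in $\R^d$, and let $\pi^n(dz)=n\bP(Y(1/n)\in dz)$. There is a constant $N$, depending only on the law of $Y$ and on $\theta$, such that for all $n$:
\begin{enumerate}
\item $\int(1\wedge|z|^2)\,\pi^n(dz)\le N$;
\item if $Y$ satisfies (b) or (c) of Assumption \ref{asm:main}$(\theta)$(ii), then for all $g$ with $|g|_{1+\theta}<\infty$,
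\[
\sup_x\left|\int\delta_{\pm z}g(x)\,\pi^n(dz)\right|\le N|g|_{1+\theta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the generator of $Y$, and let $g$ be smooth and bounded with bounded derivatives. Dynkin's formula gives
\[
\left|\int\delta_zg(x)\,\pi^n(dz)\right|\le\sup|\mathcal Lg| .
\]
Taking $x=0$ and $g(z)=1-e^{-|z|^2}$, we obtain (i). Since $|\delta_zg-z\cdot\nabla g|\le2|g|_{1+\theta}|z|^{1+\theta}$, the L\'evy--Khintchine formula shows that $\sup|\mathcal Lg|\le N|g|_{1+\theta}$ under either (b) or (c). Mollification does not increase $|g|_{1+\theta}$, so the resulting bound extends to all $g$ with $|g|_{1+\theta}<\infty$. Applying it to $Y$ and to $-Y$ gives (ii).
\end{proof}

\begin{lemma}\label{lem:compact}
Let $\beta$ and $F$ be bounded and continuous on $\R^d$, with $\beta_k>0$ for all $k$. Let $x_n\to x$ in $\R^d$, $a_n\to a$ in $\R^m_+$, and $y^n_k\rightsquigarrow y_k$ for all $k$. Suppose that for all $t\ge0$,
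\[
X^n_t=x_n+y^n(\tau^n(t))+G^n_t,\qquad\tau^n(t)=a_n+\int_0^t\beta(X^n_s)\,ds,\qquad G^n_t=\int_0^tF(X^n_s)\,ds .
\]
Then a subsequence of $(\tau^n,G^n)$ converges locally uniformly. For every such limit $(\tau,G)$, the path $X_t=x+y(\tau(t))+G_t$ satisfies
\[
\tau(t)=a+\int_0^t\beta(X_s)\,ds,\qquad G_t=\int_0^tF(X_s)\,ds .
\]
\end{lemma}

\begin{proof}
The functions $(\tau^n,G^n)$ are uniformly Lipschitz, so the first assertion follows from the Arzel\`a--Ascoli theorem. On a bounded time interval, the $X^n$ are uniformly bounded, and hence $\beta_k(X^n)$ is bounded below by a positive constant. Therefore each $\tau_k$ is strictly increasing. It follows that, for all but countably many $s$, each $y_k$ is continuous at $\tau_k(s)$. For these $s$, we have $X^n_s\to X_s$ along the subsequence. The dominated convergence theorem completes the proof.
\end{proof}

\begin{thebibliography}{BFGM19}

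\bibitem[BFGM19]{BFGM19}
L. Beck, F. Flandoli, M. Gubinelli, and M. Maurelli.
Stochastic ODEs and stochastic linear PDEs with critical drift: regularity, duality and uniqueness.
\emph{Electron. J. Probab.}, 24, no. 136, 2019.

\bibitem[Bre88]{Br88}
A. Bressan.
Unique solutions for a class of discontinuous differential equations.
\emph{Proc. Amer. Math. Soc.}, 104:772--778, 1988.

\bibitem[CPU17]{CPU17}
M. E. Caballero, J. L. P\'erez Garmendia, and G. Uribe Bravo.
Affine processes on $\R_+^m\times\R^n$ and multiparameter time changes.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53:1280--1304, 2017.

\bibitem[Dav07]{Da07}
A. M. Davie.
Uniqueness of solutions of stochastic differential equations.
\emph{Int. Math. Res. Not.}, Art. ID rnm124, 2007.

\bibitem[EK86]{EK86}
S. N. Ethier and T. G. Kurtz.
\emph{Markov Processes: Characterization and Convergence}.
Wiley, New York, 1986.

\bibitem[GT14]{GT14}
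N. Gabrielli and J. Teichmann.
Pathwise construction of affine processes.
arXiv preprint, 2014.

\bibitem[Hel74]{He74}
L. L. Helms.
Ergodic properties of several interacting Poisson particles.
\emph{Adv. Math.}, 12:32--57, 1974.

\bibitem[Kol04]{Ko04}
V. N. Kolokoltsov.
On Markov processes with decomposable pseudo-differential generators.
\emph{Stoch. Stoch. Rep.}, 76:1--44, 2004.

\bibitem[KS18]{KS18}
P. Kr\"uhner and A. Schnurr.
Time change equations for L\'evy-type processes.
\emph{Stochastic Process. Appl.}, 128:963--978, 2018.

\bibitem[K\"uh17]{Ku17}
F. K\"uhn.
Random time changes of Feller processes.
arXiv:1705.02830, 2017.

\bibitem[Kur78]{Ku78}
T. G. Kurtz.
Strong approximation theorems for density dependent Markov chains.
\emph{Stochastic Process. Appl.}, 6:223--240, 1978.

\bibitem[Kur80]{Ku80}
T. G. Kurtz.
Representations of Markov processes as multiparameter time changes.
\emph{Ann. Probab.}, 8:682--715, 1980.

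\bibitem[Kur14]{Ku14}
T. G. Kurtz.
Weak and strong solutions of general stochastic models.
\emph{Electron. Commun. Probab.}, 19, no. 58, 2014.

\bibitem[LM15]{LM15}
J.-M. Leahy and R. Mikulevi\v{c}ius.
On degenerate linear stochastic evolution equations driven by jump processes.
\emph{Stochastic Process. Appl.}, 125:3748--3784, 2015.

\bibitem[L\'ep76]{Le76}
D. L\'epingle.
La variation d'ordre $p$ des semi-martingales.
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 36:295--316, 1976.

\bibitem[Sha16]{Sh16}
A. V. Shaposhnikov.
Some remarks on Davie's uniqueness theorem.
\emph{Proc. Edinb. Math. Soc.}, 59:1019--1035, 2016.

\bibitem[Vol58]{Vo58}
V. A. Volkonskii.
Random substitution of time in strong Markov processes.
\emph{Theory Probab. Appl.}, 3:310--326, 1958.

\end{thebibliography}

\end{document}
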